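\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{Semistability of Finitely Generated Relatively Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated group, hyperbolic relative to a finite collection ${\bf P}$ of finitely generated subgroups that have semistable fundamental group at $\infty$. Mihalik and Swenson conjectured that $G$ has semistable fundamental group at $\infty$, and Haulmark and Mihalik proved this for finitely presented $G$. We settle the conjecture: its conclusion holds if and only if $G$ is 1-ended or finitely presented. When $G$ and the members of ${\bf P}$ are 1-ended, we replace the hypothesis on ${\bf P}$ by a necessary and sufficient condition. It involves only peripheral subgroups whose fixed point cuts $\partial(G,{\bf P})$ into infinitely many components. An example shows that the condition can fail.
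\end{abstract}

\section{Introduction}\label{Intro}

This paper concerns the topology at infinity of finitely generated relatively hyperbolic groups. A connected locally finite complex has {\it semistable fundamental group at $\infty$}, or is {\it semistable}, if proper rays converging to a common end are always properly homotopic. A finitely presented group is semistable if its Cayley 2-complex is. Whether this always happens is a long-standing open problem. M. Mihalik \cite{M86} extended the notion to finitely generated groups: $G$ is {\it semistable} if its Cayley graph becomes semistable when 2-cells for some finite set of relations are attached at every vertex. The extension is needed even for the study of finitely presented groups, whose splittings may have vertex groups that are not finitely presented. The lamplighter group is not semistable \cite{M25}.

Word hyperbolic groups are semistable. In the 1-ended case this rests on work of M. Bestvina and G. Mess \cite{BM}, B. Bowditch \cite{Bow99} and G. Swarup \cite{Sw}, which shows that the boundary is locally connected and has no cut point. The boundary $\partial(G,{\bf P})$ of a relatively hyperbolic pair may have cut points. Mihalik and E. Swenson treated the case in which it has none, and made a conjecture about the general case.

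\begin{theorem}[\cite{MS}]\label{MSthm}
Let $G$ be finitely generated, 1-ended, and hyperbolic relative to a finite collection ${\bf P}$ of finitely generated 1-ended proper subgroups. If no point separates $\partial(G,{\bf P})$, then $G$ is semistable.
\end{theorem}

\begin{conjecture}[\cite{MS}, as recorded in Conjecture 1.2 of \cite{HM}]\label{Conj}
A finitely generated group that is hyperbolic relative to finitely many finitely generated semistable proper subgroups is semistable.
\end{conjecture}

G. C. Hruska and K. Ruane \cite{HR} proved a case in which the peripheral subgroups are slender and coherent. The closest earlier result is due to M. Haulmark and Mihalik.

\begin{theorem}[Theorem 1.5, \cite{HM}]\label{HMthm}
Conjecture \ref{Conj} holds for finitely presented groups.
\end{theorem}

Our main theorem determines exactly when the conclusion of the conjecture holds.

\begin{theorem}[Main]\label{Main}
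Let $G$ be a finitely generated group that is hyperbolic relative to a finite collection of finitely generated semistable subgroups. Then $G$ is semistable if and only if $G$ is 1-ended or finitely presented.
\end{theorem}

So the conjecture is true for all 1-ended groups, the setting in which semistability of finitely generated groups is usually discussed. If groups with several ends are admitted, with the end-by-end definition above, it is false for a general reason.

\begin{theorem}\label{Ends}
A finitely generated semistable group with more than one end is finitely presented.
\end{theorem}

The positive half of Theorem \ref{Main} comes from a sharper statement. Let $H$ be an infinite finitely generated subgroup of a 1-ended group $G$, and regard the Cayley graph of $H$ as a subgraph of that of $G$. We say $H$ is {\it semistable in $G$} if, after finitely many relations of $G$ are attached, any two proper rays in the Cayley graph of $H$ are properly homotopic in the resulting complex for $G$. (Related notions appear in \cite{GGM}.) This holds whenever $H$ is 1-ended and semistable. We call a peripheral subgroup $P$ with fixed point $p$ {\it collared} if some component of $\partial(G,{\bf P})-\{p\}$ is stabilized by a finite index subgroup of $P$.

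\begin{theorem}\label{Crit}
Let $G$ be finitely generated, 1-ended, and hyperbolic relative to a finite collection ${\bf P}$ of finitely generated 1-ended proper subgroups. The following are equivalent:
\begin{enumerate}
\item $G$ is semistable.
\item Every $P\in{\bf P}$ is semistable in $G$.
\item Every $P\in{\bf P}$ that is not collared is semistable in $G$.
\end{enumerate}
\end{theorem}

If $\partial(G,{\bf P})-\{p\}$ has finitely many components, then $P$ is collared. This extends Theorem \ref{MSthm}, again with no semistability hypothesis on ${\bf P}$.

\begin{corollary}
For $(G,{\bf P})$ as in Theorem \ref{Crit}, if the complement of each point of $\partial(G,{\bf P})$ has finitely many components, then $G$ is semistable.
\end{corollary}

Some hypothesis on the remaining peripheral subgroups is necessary.

\begin{theorem}\label{Example}
There is a finitely generated 1-ended group that is hyperbolic relative to a finitely generated 1-ended proper subgroup and is not semistable.
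\end{theorem}

Two questions are left open. We extend the equivalence of (1) and (2) to accessible peripheral subgroups (Corollary \ref{Acc}), but not to inaccessible ones; this does not affect Theorem \ref{Main}. We also do not decide whether every finitely presented relatively hyperbolic group is semistable. As the groups $P\ast\mathbb Z$ show, that is the general semistability problem.

The proof in \cite{HM} builds homotopies in a cusped space, removes the parts that run deep into horoballs, and fills the holes in peripheral cosets. This uses simple connectivity of the peripheral Cayley complexes, which we do not have. We instead express semistability as an extension property for sections of covering spaces. A section given near infinity is extended inward, and it then fails to be continuous at only finitely many vertices. We study an outermost such vertex, as measured by a height function that stops growing along peripheral cosets. Lemma \ref{Periph}, the key step, applies the hypothesis on a peripheral subgroup uniformly to all of its distant cosets.

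Several ideas are borrowed. Pushing edges outward along paths in the boundary goes back to \cite{BM} and is used in \cite{MS,HM}. From \cite{HM} we take the use of a loxodromic axis to supply outgoing rays, and the separate treatment of the finitely many cosets near a given compact set. The essential outside input is the theorem of A. Dasgupta and Hruska on local connectivity of the boundary.

Section \ref{Red} reduces Theorem \ref{Main} to Theorems \ref{Ends} and \ref{Crit}. Section \ref{SB} develops the covering space criterion, and Section \ref{Obs} proves Theorems \ref{Ends} and \ref{Example}. Section \ref{Cusp} contains the hyperbolic geometry we need. Lemma \ref{Periph} is proved in Section \ref{Tiles}, and Theorem \ref{Crit} in Section \ref{MThm}.

\section{A Reduction to the One-Ended Case}\label{Red}

A finitely generated group is {\it accessible} if it is the fundamental group of a finite graph of groups with finite edge groups and finite or 1-ended vertex groups. The vertex groups are then finitely generated. Finitely presented groups are accessible \cite{Dun}.

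\begin{theorem}[Corollary 1.14, \cite{DS}; see also \cite{MS}]\label{Refine}
Let $G$ be finitely generated and hyperbolic relative to a finite collection ${\bf P}$ of finitely generated accessible subgroups. Choose a decomposition as above for each member of ${\bf P}$, and let ${\bf P}'$ consist of the 1-ended vertex groups. Then $G$ is hyperbolic relative to ${\bf P}'$.
\end{theorem}

\begin{corollary}\label{Acc}
In Theorem \ref{Refine}, suppose that $G$ is 1-ended and the members of ${\bf P}$ are proper. Then $G$ is semistable if and only if every infinite member of ${\bf P}$ is semistable in $G$, if and only if every member of ${\bf P}'$ is semistable in $G$.
\end{corollary}

\begin{proof}
Each condition implies the next by restricting the rays considered. The last implies the first by Theorem \ref{Crit} applied to $(G,{\bf P}')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}, assuming Theorems \ref{Ends} and \ref{Crit}]
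If $G$ is semistable and not 1-ended, it is finite or Theorem \ref{Ends} applies, so it is finitely presented. For the converse we may assume that the peripheral subgroups are proper. Theorem \ref{HMthm} covers finitely presented $G$, so let $G$ be 1-ended.

By Theorem \ref{Ends}, each peripheral subgroup $P$ is 1-ended or finitely presented, and hence accessible. Let $H$ be a 1-ended vertex group of $P$. All proper rays in the Cayley graph of $H$ converge to the same end of $P$, so they are properly homotopic once finitely many relations of $P$ are attached. Thus $H$ is semistable in $G$, and Corollary \ref{Acc} applies.
\end{proof}

The boundary of a 1-ended relatively hyperbolic group with infinite peripheral subgroups is connected (Proposition 10.1, \cite{Bow12}). Hence the next result applies in the setting of Theorem \ref{Crit}. For empty ${\bf P}$ it is the result of \cite{BM,Bow99,Sw}.

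\begin{theorem}[Theorem 1.1, \cite{DH}]\label{DHthm}
If the boundary of a relatively hyperbolic pair is connected, then it is locally connected and all of its cut points are parabolic.
\end{theorem}

\section{Semistability Background}\label{SB}

Fix a finite symmetric generating set $S$ of $G$ that contains generators for each subgroup under discussion. Let $\Gamma$ be the simplicial Cayley graph and $d$ its metric. For such a subgroup, or a coset of one, $\Gamma(H)$ denotes the full subgraph on $H$. For $\Omega\subset G$ and an integer $L\geq1$, the simplices of the Rips complex $R_L(\Omega)$ are the nonempty subsets of $\Omega$ of $d$-diameter at most $L$. Put $R_L=R_L(G)$.

If finitely many relations are attached to $\Gamma$, then for large $L$ the identity of $\Gamma$ extends to a proper map from the resulting complex to $R_L$. Conversely, it extends to a proper map from the 2-skeleton of $R_L$ to $\Gamma$ with all relations of length at most $3L$ attached. So in the definitions of ``semistable'' and ``semistable in $G$'' we may use $R_L$ for some, and then every larger, $L$. In particular neither notion depends on $S$. Likewise $G$ is finitely presented if and only if some $R_L$ is simply connected.

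Let $C\subset G$ be finite, let $\Delta$ be a subgraph of $\Gamma$, and let $\rho$ be a proper edge path ray in $\Delta-C$. Put $\Pi=\pi_1(R_L(G-C),\rho(0))$. For finite $E\supset C$, consider loops that follow $\rho$ to a vertex from which on $\rho$ avoids $E$, traverse an edge loop in $\Delta-E$, and return along $\rho$. Their classes form a subgroup $\Pi^\Delta_E$ of $\Pi$, which decreases as $E$ grows. Write $\Pi_E=\Pi_E^\Gamma$. The next lemma is a relative form of a standard argument (compare \cite{M83,Geo}).

\begin{lemma}\label{ML}
Suppose every proper edge path ray in $\Delta$ that converges to the same end of $\Gamma$ as $\rho$ is properly homotopic to $\rho$ in $R_L$. Then there is a finite $D\supset C$ with $\Pi_D^\Delta\subset\Pi_E$ for all finite $E\supset C$.
\end{lemma}

\begin{proof}
Otherwise there are finite sets $C\subset E_0\subset E_1\subset\cdots$ exhausting $G$ and elements $\lambda_n\in\Pi^\Delta_{E_n}-\Pi_{E_{n+1}}$. Represent $\lambda_n$ by a loop in $\Delta-E_n$ based at $\rho(t_n)$, where $t_0<t_1<\cdots$ and $\rho([t_n,\infty))$ avoids $E_n$. For $I\subset\mathbb N$, insert into $\rho$ the loops indexed by $I$. The resulting ray $\rho_I$ is proper and converges to the same end as $\rho$, so it is properly homotopic to $\rho$.

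Let $\omega_j$ be the track of such a homotopy from $\rho_I(j)$ to $\rho(j)$. For large integers $j$, the loop $(\rho_I|_{[0,j]},\omega_j,\rho|_{[0,j]}^{-1})$ represents an element $g_I\in\Pi$ that does not depend on $j$. Given $n$, take $j$ so large that both rays have passed $\rho(t_{n+1})$ and $\omega_j$ is homotopic in $R_L(G-C)$ to an edge path in $\Gamma-E_{n+1}$. We see that
$$g_I\in\Big(\prod_{k\in I,\ k\leq n}\lambda_k\Big)\Pi_{E_{n+1}},$$
with the factors in increasing order. If $n$ is the least integer belonging to exactly one of $I$ and $I'$, then $g_I\neq g_{I'}$, because $\lambda_n\notin\Pi_{E_{n+1}}$. This is impossible, since $\Pi$ is countable.
\end{proof}

\begin{corollary}\label{Push}
Suppose $R_L$ is semistable and $g\in G$ has infinite order. Let $\rho$ be the concatenation of the translates by $1,g,g^2,\ldots$ of an edge path from $1$ to $g$. For every finite $E\subset G$, every edge loop $\lambda$ of $\Gamma$ at $1$ is freely homotopic in $R_L$ to a loop in the component of $\Gamma-E$ that contains a tail of $\rho$.
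\end{corollary}

\begin{proof}
Apply Lemma \ref{ML} with $C=\emptyset$ and $\Delta=\Gamma$. For large $n$ the loop $g^n\lambda$ determines an element of $\Pi_D\subset\Pi_{g^nE}$. Now translate by $g^{-n}$.
\end{proof}

\begin{definition}
An {\it $L$-system} on $\Omega\subset G$ consists of sets $F_x$ for $x\in\Omega$ and bijections $\tau_{xy}:F_y\to F_x$ for $d(x,y)\leq L$, such that $\tau_{xy}\tau_{yz}=\tau_{xz}$ whenever $\{x,y,z\}$ has diameter at most $L$. For $f\in F_x$ and $f'\in F_y$ we write $f\sim f'$ if $d(x,y)\leq L$ and $f=\tau_{xy}f'$. A {\it section} $\sigma$ over $\Omega'\subset\Omega$ chooses $\sigma(x)\in F_x$ for each $x\in\Omega'$. It is {\it flat} if $\sigma(x)\sim\sigma(y)$ for all $x,y\in\Omega'$ that are adjacent in $\Gamma$. A {\it germ} is a flat section over a cofinite subset of $G$.
\end{definition}

An $L$-system on $\Omega$ is the same as a covering space of $R_L(\Omega)$, possibly disconnected. We use the following observation constantly.
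\begin{equation}\label{eqrel}
\text{Over a subset of $\Omega$ of diameter at most $L$, the relation $\sim$ is transitive.}
\end{equation}
For example, a germ $\sigma_\infty$ satisfies $\sigma_\infty(x)\sim\sigma_\infty(y)$ for all but finitely many pairs with $d(x,y)\leq L$.

\begin{definition}
A subgroup $H$ of $G$ has the {\it $L$-extension property} if for every finite $C\subset G$ there is a finite $D\supset C$ such that the following holds. For every $L$-system on $G-C$ and every germ $\sigma_\infty$ of it, some flat section over $H-D$ agrees with $\sigma_\infty$ outside a finite set.
\end{definition}

An $L$-system restricts to an $L'$-system for $L'\leq L$, so the property persists when $L$ increases.

\begin{lemma}\label{Ext}
Let $G$ be 1-ended.
\begin{enumerate}
\item A 1-ended subgroup $H$ that is semistable in $G$ has the $L$-extension property for some $L$.
\item If $G$ has the $L$-extension property, then $R_L$ is semistable.
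\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $L$ so that proper rays in $\Delta=\Gamma(H)$ are properly homotopic in $R_L$. Given $C$, choose $\rho$ in $\Delta-C$ and take $D$ from Lemma \ref{ML}. Enlarge $D$ so that $\Delta-D$ is connected. Let $\sigma_\infty$ be flat over $G-E$, where $E\supset D$ is finite. Lift $\rho$ to the covering space so that the lift eventually agrees with $\sigma_\infty$. Its initial point is fixed by the monodromy of $\Pi_E$, and hence by that of $\Pi_D^\Delta$. So the tail of this lift lies in a one-sheeted lift of $\Delta-D$. This is a flat section over $H-D$. It agrees with $\sigma_\infty$ on the unbounded component of $\Delta-E$, which is cofinite in $H$.

(2) Take $C$ with $\Gamma-C$ connected, a proper ray $\rho$ in $\Gamma-C$, and $D$ as in the definition. Let $E\supset D$ be finite with $\Gamma-E$ connected. The cover of $R_L(G-C)$ corresponding to $\Pi_E$ has a flat section over $G-E$ containing a tail of the based lift of $\rho$. Some flat section over $G-D$ agrees with it outside a finite set, so $\Pi_D\subset\Pi_E$.

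Let $D'$ be the $L$-neighborhood of $D$. The image of $\pi_1(R_L(G-D'))$ in $\Pi$ lies in $\Pi_D$, and therefore in the image of $\pi_1(R_L(G-E))$ for every $E$. This is the Mittag-Leffler condition for the fundamental groups at the end of $R_L$, which is equivalent to semistability (Theorem 2.1 of \cite{M83}, or 16.1.2 of \cite{Geo}).
\end{proof}

\section{Two Obstructions to Semistability}\label{Obs}

\begin{proof}[Proof of Theorem \ref{Ends}]
Let $R_L$ be semistable. By Stallings' theorem \cite{St}, $G$ acts on a tree without inversions, with finite edge stabilizers and no fixed vertex. As $G$ is finitely generated, some $g\in G$ acts hyperbolically. Choose a vertex $v$ and an edge $e$ on its axis. Let $Y$ be the set of $x\in G$ such that $xv$ lies on the same side of $e$ as the attracting end of $g$.

If an edge $\{x,xs\}$ of $\Gamma$ has exactly one vertex in $Y$, then $x^{-1}e$ lies on the segment $[v,sv]$. So there are only finitely many such edges. Hence the set $\Sigma$ of vertices within distance $L$ of both $Y$ and $G-Y$ is finite. Let $L'\geq L$ be at least its diameter. We show that $R_{L'}$ is simply connected.

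Let $\lambda$ be an edge loop of $\Gamma$ at $1$. The sets $g^kY$ decrease and have empty intersection. Replacing $Y$ and $\Sigma$ by their translates under a power of $g$, we may assume that $\lambda$ misses $Y$. The ray $\rho$ of Corollary \ref{Push} has a tail in $Y$, and the component of $\Gamma-\Sigma$ containing a tail of $\rho$ lies in $Y$. So $\lambda$ is freely homotopic in $R_L$ to a loop with vertices in $Y$.

Let $R'\subset R_{L'}$ be the union of $R_L$ and the simplex spanned by $\Sigma$. It is the union of its full subcomplexes on $Y\cup\Sigma$ and $(G-Y)\cup\Sigma$, and these meet in that simplex. Thus $\pi_1(R')$ is the free product of their fundamental groups. The class of $\lambda$ lies in one factor and is conjugate into the other, so it is trivial.
\end{proof}

For a specific counterexample to Conjecture \ref{Conj}, let $\Lambda=(\mathbb Z/2)\wr\mathbb Z$ be the lamplighter group, which is 1-ended and not finitely presented. The group $P=\Lambda\times\mathbb Z$ is semistable, because it has an infinite finitely generated normal subgroup of infinite index \cite{CM}. The group $P\ast\mathbb Z$ is hyperbolic relative to $P$. It retracts onto $\Lambda$, so it is not finitely presented, and by Theorem \ref{Ends} it is not semistable.

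The next proof uses an amalgam of the kind proposed as a test case in \cite{MS}. The cocycle in it is a cohomological version of the bands used in \cite{M25}.

\begin{proof}[Proof of Theorem \ref{Example}]
Write $\Lambda=\langle a,x: a^2,\ [a,a_i]\ (i\geq1)\rangle$, where $a_i=x^iax^{-i}$. Let $B$ be a closed orientable surface group of genus two, and identify $x$ with a generator of a maximal cyclic subgroup of $B$. Put $G=\Lambda\ast_{\langle x\rangle}B$. Since $B$ is hyperbolic relative to $\langle x\rangle$, the group $G$ is hyperbolic relative to $\Lambda$ (Theorem 0.1(2), \cite{Dah}).

If $G$ acts without inversions on a tree with finite edge stabilizers, then the 1-ended groups $\Lambda$ and $B$ each fix a vertex. Both vertices are fixed by $x$, so they coincide. Hence $G$ is 1-ended.

Let $S$ consist of $a$ and a symmetric generating set of $B$ containing $x$. Given $L$, choose $w$ so that all relations of $G$ of length at most $3L$ follow from $a^2$, the relations of $B$, and the $[a,a_i]$ with $1\leq i\leq w$. Let $U=\langle a_{-w},\ldots,a_w\rangle$, a finite group. Define a $\mathbb Z/2$-valued cochain $\beta$ on $\Gamma$ to be $1$ on the edges $\{g,ga\}$ with $g\in U$ and $0$ on all other edges.

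Clearly $\beta$ vanishes on loops labeled by $a^2$ or by relations of $B$. The four $a$-edges of the loop at $g$ labeled $[a,a_i]$ begin at
$$g,\qquad gax^i,\qquad gaa_i,\qquad ga_ix^i=(gax^i)\,a_{-i}a.$$
For $1\leq i\leq w$ the first and third points lie in the same left coset of $U$, as do the second and fourth. So $\beta$ vanishes on this loop. Therefore $\beta$ vanishes on all loops of length at most $3L$, and it extends to a cocycle on $R_L$.

For $g=1$ and $i=w+1$, only the first of the four points lies in $U$. Then $\beta$ takes the value $1$ on the loop, which is therefore not freely homotopic in $R_L$ to any loop in $\Gamma-U$. By Corollary \ref{Push}, $R_L$ is not semistable.
\end{proof}

\section{Hyperbolicity and Cusped Spaces}\label{Cusp}

From now on $(G,{\bf P})$ is as in Theorem \ref{Crit}. A {\it peripheral coset} is a coset $Q=gP$ with $P\in{\bf P}$. The {\it horoball} over $Q$ is the graph with vertex set $Q\times\{0,1,2,\ldots\}$ in which $(q,k)$ is joined to $(q,k+1)$, and to each $(q',k)$ such that $q'\neq q$ is within $2^k$ of $q$ in $\Gamma(Q)$. The {\it cusped space} $X$ of D. Groves and J. Manning \cite{GM} is obtained by gluing level $0$ of each horoball to $\Gamma(Q)\subset\Gamma$. It is a locally finite hyperbolic graph on which $G$ acts by isometries, and $M=\partial X$ is $\partial(G,{\bf P})$.

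The vertical rays over $Q$ converge to a point $p_Q\in M$, and these are the parabolic points. Each $P\in{\bf P}$ acts properly discontinuously and cocompactly on $M-\{p_P\}$ (see \cite{Bow12,GM}). By Theorem \ref{DHthm}, $M$ is a locally connected metrizable continuum, so its connected open subsets are path connected.

We write $|x-y|$ for distance in $X$, so that $|x-y|\leq d(x,y)$ on $G$. The identity vertex is $\ast$, and we put $h(x)=|x-\ast|$ and $h(Q)=|\ast-Q|$. The Gromov product $(x|y)_w=\frac12(|x-w|+|y-w|-|x-y|)$ extends to the compact space $\bar X=X\cup M$ (III.H.3, \cite{BH}). A sequence $z_n$ converges to $\eta\in M$ exactly when $(z_n|\eta)_w\to\infty$. There is $\delta\geq1$ such that for $w,w'\in X$ and $x,y,z\in\bar X$:
\begin{gather}
(x|z)_w\geq\min\{(x|y)_w,(y|z)_w\}-\delta,\label{H1}\\
|(x|y)_w-(x|y)_{w'}|\leq|w-w'|,\qquad (x|w')_w\leq|w-w'|,\label{H2}\\
(x|w')_w+(x|w)_{w'}\geq|w-w'|-\delta.\label{H3}
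\end{gather}

Let $x\in G$ and $q\in Q$, and put $q_k=(q,k)$. Then $|q-q_k|=k$, and for large $k$ we have $|x-Q|+k\leq|x-q_k|\leq|x-Q|+k+1$. By (\ref{H1}), $(x|q_k)_q$ is within $\delta$ of $(x|p_Q)_q$ for large $k$. After increasing $\delta$ by $1$, we obtain
\begin{equation}\label{Bus}
\Big|\,(x|p_Q)_q-\tfrac12\big(|x-q|-|x-Q|\big)\Big|\leq\delta.
\end{equation}

Since the peripheral subgroups are proper, $G$ contains a loxodromic element $t$ (Theorem 3.33, \cite{GM}). The limits $xt^{\pm\infty}$ of the sequences $xt^{\pm k}$ are not parabolic. The products $(t^j|t^{-k})_\ast$ with $0\leq j,k\leq\infty$ are bounded. So by (\ref{H1}) there is a constant $c_1$ such that, for all $x\in G$ and $z\in\bar X$, some sign $\epsilon$ satisfies
\begin{equation}\label{Out}
(z|xt^{\epsilon k})_x\leq c_1\qquad\text{for all }0\leq k\leq\infty.
\end{equation}

\begin{lemma}\label{Proj}
If $q$ is a point of $Q$ nearest to $x\in G$, then for all $q'\in Q$,
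$$|q-q'|\leq|x-q'|-|x-Q|+6\delta.$$
In particular, nearest points of $Q$ to $x$ and $x'$ are within $2|x-x'|+6\delta$ of one another.
\end{lemma}

\begin{proof}
We may assume $|q-q'|>6\delta$. By (\ref{Bus}), $(x|p_Q)_q\leq\delta$ and $(q'|p_Q)_q>2\delta$. By (\ref{H1}), $(x|q')_q\leq2\delta$, which gives the inequality. If $q'$ is nearest to $x'$, then $|x-q'|\leq|x-Q|+2|x-x'|$, and the last statement follows.
\end{proof}

The next lemma says that points well beyond $x$, as seen from $\ast$, are far from every coset that is much closer to $\ast$ than $x$ is.

\begin{lemma}\label{Beyond}
Suppose $x,y\in G$ satisfy $(\ast|y)_x\leq c$ and $|x-y|>2c+3r+4\delta$. If $|y-Q|\leq r$, then $h(Q)\geq h(x)-(2c+2r+6\delta)$.
\end{lemma}

\begin{proof}
Choose $q\in Q$ within $r$ of $y$ and put $l=|x-q|$. Then $l>2c+2r+4\delta$ and $(\ast|q)_x\leq c+r$. Hence $(\ast|x)_q\geq l-c-r>l/2+2\delta$. By (\ref{Bus}), $(x|p_Q)_q\leq l/2+\delta$, so (\ref{H1}) gives $(\ast|p_Q)_q\leq l/2+2\delta$. Applying (\ref{Bus}) again, $h(Q)\geq h(q)-l-6\delta$. Finally $h(q)=h(x)+l-2(\ast|q)_x\geq h(x)+l-2c-2r$.
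\end{proof}

Connected subsets of $M$ can be followed in the Cayley graph itself. Here we use that the peripheral subgroups are 1-ended.

\begin{lemma}\label{Follow}
For each nonempty connected $J\subset M$ and each $T\geq0$ there is a nonempty connected subgraph $W(J,T)$ of $\Gamma$ such that:
\begin{enumerate}
\item each vertex $y$ of $W(J,T)$ satisfies $(y|\eta)_\ast\geq T$ for some $\eta\in J$;
\item each sequence in $G$ converging to a point of $J$ eventually lies in $W(J,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{H3}) and (\ref{Bus}), every $q\in Q$ satisfies $(q|p_Q)_\ast\geq h(q)/2-2\delta$. So $p_Q$ is a limit of points of $Q$. A geodesic ray either meets $G$ infinitely often or ends in a horoball, so every point of $M$ is a limit of points of $G$. Also, by (\ref{H1}),
\begin{equation}\label{Coset}
(q|z)_\ast\geq\tfrac12\min\{h(q),h(z)\}-3\delta\qquad(q,z\in Q).
\end{equation}

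Put $R=2T+8\delta$. Only finitely many peripheral cosets contain a point with $h<R$, and each is 1-ended. So there is $R'\geq R$ such that any two points of a peripheral coset $Q$ with $h\geq R'$ are joined in $\Gamma(Q)$ through points with $h\geq R$.

Let $\eta\in M$, and let $y,y'\in G$ both have product at least $R'+2\delta$ with $\eta$. Each vertex $q$ of a geodesic in $X$ from $y$ to $y'$ satisfies $(y|q)_\ast\geq(y|y')_\ast\geq R'+\delta$, and so $h(q)\geq(q|\eta)_\ast\geq R'$. Replace each excursion of the geodesic into a horoball by a path in the corresponding $\Gamma(Q)$ with $h\geq R$. By (\ref{Coset}) and (\ref{H1}), all vertices $z$ of the new path satisfy $(z|\eta)_\ast\geq T$.

Now consider the full subgraph of $\Gamma$ on the vertices satisfying (1). For $\eta\in J$, we have shown that all $y\in G$ with $(y|\eta)_\ast\geq R'+2\delta$ lie in a single component of it. By (\ref{H1}), this component is a locally constant function of $\eta$. As $J$ is connected it is constant, and we call it $W(J,T)$.
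\end{proof}

\section{Tiles and Peripheral Sections}\label{Tiles}

For each $P\in{\bf P}$, choose finitely many compact connected sets $J_i\subset M-\{p_P\}$ such that the $P$-translates of their interiors cover $M-\{p_P\}$. This is possible by local connectivity and cocompactness.

\begin{definition}
A {\it tile} of a coset $Q=gP$ is a pair $u=(q,i)$ with $q\in Q$ and $J_i$ one of the sets chosen for $P$. Its {\it base} is $q(u)=q$, and we put $J(u)=qJ_i\subset M-\{p_Q\}$. Tiles $u,u'$ of $Q$ are {\it adjacent} if $J(u)\cap J(u')\neq\emptyset$. This relation defines the {\it tile graph} of $Q$.
\end{definition}

The tile graph is locally finite, by proper discontinuity. The union of the sets $J(u)$ over one of its components is connected and open, and these unions partition $M-\{p_Q\}$. So they are the components of $M-\{p_Q\}$. None is compact, because $M$ is connected. Hence every component of the tile graph is infinite.

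For $y\in G$ put $Z_c(y,Q)=\{\alpha\in M:(p_Q|\alpha)_y\leq c\}$. By (\ref{Out}), this set is nonempty for $c\geq c_1$.

\begin{lemma}\label{Side}
For each $c$ there is $r(c)$ such that if $y\in G$ and $|y-Q|>r(c)$, then $Z_c(y,Q)\subset J(u)$ for some tile $u$ of $Q$ whose base is within $X$-distance $r(c)$ of a point of $Q$ nearest to $y$.
\end{lemma}

\begin{proof}
Otherwise take a counterexample $(y_n,Q_n)$ for each proposed value $n$ of $r(c)$. After translating and passing to a subsequence, $Q_n=P$ is fixed, $\ast$ is a point of $P$ nearest to $y_n$, and $y_n\to\eta\in M$. Write $p=p_P$. By (\ref{Bus}), $(y_n|p)_\ast\leq\delta$. So $\eta\neq p$, and $\eta$ is interior to some $J(u)$.

By (\ref{H3}), $(p|\ast)_{y_n}\geq h(y_n)-2\delta$. For large $n$ and $\alpha\in Z_c(y_n,P)$, inequality (\ref{H1}) gives $(\ast|\alpha)_{y_n}\leq c+\delta$. Hence $(\alpha|y_n)_\ast\geq h(y_n)-c-2\delta$. So the sets $Z_c(y_n,P)$ converge to $\eta$ and eventually lie in $J(u)$, a contradiction.
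\end{proof}

For the rest of the paper we assume condition (3) of Theorem \ref{Crit}. By Lemma \ref{Ext}, there is $L_0$ such that every $P\in{\bf P}$ that is not collared has the $L_0$-extension property. The last sentence of the next lemma is what allows us to handle infinitely many cosets at once.

\begin{lemma}\label{Periph}
There is $L_1$ with the following property. Let $Q$ be a peripheral coset, and let $C\subset G$ and $A\subset Q$ be finite with $C\cap Q\subset A$. Then there is a finite set $B$ with $A\subset B\subset Q$ for which the following holds.

Suppose we are given $L\geq L_1$, an $L$-system on $G-C$ with a germ $\sigma_\infty$, and elements $v(u)\in F_{q(u)}$ for the tiles of $Q$ based outside $A$, such that:
\begin{enumerate}
\item[(i)] $v(u)\sim v(u')$ whenever $u$ and $u'$ are adjacent;
\item[(ii)] $v(u)=\sigma_\infty(q(u))$ for all but finitely many $u$.
\end{enumerate}
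Then there is a flat section $\psi$ over $Q-B$ with $v(u)=\psi(q(u))$ for all tiles based outside $B$.

Moreover, for given $Q$ and $A$, a single set $B$ works for all $C$ disjoint from $Q$.
\end{lemma}

\begin{proof}
By translation assume $Q=P\in{\bf P}$, and let $d_P$ be the metric of $\Gamma(P)$. Choose $\kappa\geq1$ so that bases of adjacent tiles are within $d_P$-distance $\kappa$. We enlarge $\kappa$ twice below, in ways that depend only on $P$ and $L_0$. We then take $L_1\geq\max\{L_0,2\kappa\}$ for all $P$. For $E\subset P$, let $E^+$ be its closed $\kappa$-neighborhood in $(P,d_P)$.

We first find a finite $B_1\subset P$, with the dependence stated for $B$, and a flat section $\psi$ over $P-B_1$ that agrees with $\sigma_\infty$ outside a finite set.

\medskip
\noindent{\bf Case 1.} {\it $P$ is collared.}
A finite index subgroup $P'$ of $P$ preserves a component of the tile graph. Choose, $P'$-equivariantly, a tile $w(q)$ in this component for each $q\in P$, and a path of tiles from $w(q)$ to $w(q')$ for each oriented edge $(q,q')$ of $\Gamma(P)$. There are finitely many orbits, so we may assume that all tiles on this path are based within $d_P$-distance $\kappa$ of $q$. For $q\notin B_1=A^+$, define $\psi(q)\in F_q$ by $\psi(q)\sim v(w(q))$. Then $\psi$ is flat by (i) and (\ref{eqrel}). By (ii), it agrees with $\sigma_\infty$ outside a finite set.

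\medskip
\noindent{\bf Case 2.} {\it $P$ is not collared and $C$ meets $P$.}
Here $B_1$ may depend on $C$, and we apply the $L_0$-extension property directly.

\medskip
\noindent{\bf Case 3.} {\it $P$ is not collared and $C$ misses $P$.}
We will build a new system on $G-C'$, where $C'$ depends only on $A$, and apply the extension property to that.

Put $r_0=r(c_1+L_0)$. Call $y\in G$ {\it near} if $|y-P|\leq r_0$, and {\it far} otherwise. For near $y$, let $\pi(y)$ be a point of $P$ nearest to $y$. For far $y$, choose a tile $u(y)$ as in Lemma \ref{Side} with $Z_{c_1+L_0}(y,P)\subset J(u(y))$, and put $\pi(y)=q(u(y))$. Thus $\pi$ is the identity on $P$, and each point of $P$ has finitely many near preimages.

Suppose $d(y,y')\leq L_0$. By Lemma \ref{Proj}, $|\pi(y)-\pi(y')|\leq2L_0+6\delta+2r_0$, so we may assume that $d_P(\pi(y),\pi(y'))\leq\kappa$. If $y$ and $y'$ are both far, then $u(y)$ and $u(y')$ are adjacent. Indeed, by (\ref{H2}), both $J(u(y))$ and $J(u(y'))$ contain the nonempty set $Z_{c_1}(y,P)$.

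The given system is defined on all of $P$. Pull it back by $\pi$ and add one trivial sheet. This gives an $L_0$-system on $G$ with fibers $F^\circ_y=F_{\pi(y)}\sqcup\{\star\}$, whose bijections $\tau^\circ_{yy'}$ extend $\tau_{\pi(y)\pi(y')}$ and fix $\star$. Define
$$\sigma^\circ(y)=\begin{cases}v(u(y))&\text{if $y$ is far and $\pi(y)\notin A$,}\\ \sigma_\infty(\pi(y))&\text{if $y$ is near and this is defined.}\end{cases}$$
Let $V=\pi^{-1}(A^+)$, and let $C'$ be the finite set of near points $y$ with $\pi(y)\in A^{++}$.

Say that $\Theta\subset G-C'$ {\it straddles} if it has diameter at most $L_0$ and meets both $V$ and $G-V$. In that case $\pi(\Theta)\subset A^{++}-A$. So all points of $\Theta$ are far, and $\sigma^\circ$ is defined on $\Theta$. By (i), the bijections $\tau^\circ$ carry its values on $\Theta$ to one another. For $y\in\Theta$, let $\iota_y$ be the transposition of $F^\circ_y$ exchanging $\sigma^\circ(y)$ and $\star$. Then $\iota_y\tau^\circ_{yy'}=\tau^\circ_{yy'}\iota_{y'}$ for $y,y'\in\Theta$.

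For $y,y'\in G-C'$ with $d(y,y')\leq L_0$, put
$$\tau'_{yy'}=\begin{cases}\iota_y\tau^\circ_{yy'}&\text{if $\{y,y'\}$ straddles,}\\ \tau^\circ_{yy'}&\text{otherwise.}\end{cases}$$
On a straddling triple, $\tau'_{yy'}=\iota_y^{\chi(y)}\tau^\circ_{yy'}\iota_{y'}^{\chi(y')}$, where $\chi$ is the indicator function of $V$. On any other triple $\tau'=\tau^\circ$. Hence $\tau'$ defines an $L_0$-system on $G-C'$.

Let $\sigma'$ equal $\star$ on $V$ and $\sigma^\circ$ off $V$. It is defined on a cofinite set. It is flat for $\tau'$ across edges in $V$ and across straddling edges, by construction. By (i), it is flat across edges outside $V$ whose vertices are both far. By (ii) and the flatness of $\sigma_\infty$, it is flat across all but finitely many edges outside $V$ that have a near vertex. So $\sigma'$ restricts to a germ.

The $L_0$-extension property, applied to $C'$, gives a finite $B_1\subset P$ depending only on $A$, and a flat section $\psi$ of the new system over $P-B_1$ that agrees with $\sigma'$ outside a finite set. Enlarge $B_1$ so that it contains $A^+$ and $\Gamma(P)-B_1$ is connected. Over $P-B_1$ the new system is the original one together with the trivial sheet $\star$, and $\psi=\sigma_\infty$ outside a finite set. By connectedness $\psi$ never equals $\star$, so it is a flat section of the original system. This completes Case 3.

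\medskip
In all three cases, delete from the tile graph the tiles based in $B_2=(A\cup B_1)^+$. For adjacent remaining tiles we have $v(u)\sim v(u')$ and $\psi(q(u))\sim\psi(q(u'))$. So on each remaining component the equation $v(u)=\psi(q(u))$ holds everywhere or nowhere. By (ii), it holds on the infinite components. Each finite component is adjacent to one of the finitely many deleted tiles, so there are finitely many finite components. Let $B$ be the union of $B_2$ and the bases of their tiles.
\end{proof}

\section{The Proof of the Main Theorem}\label{MThm}

It remains to prove Theorem \ref{Crit}. The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are immediate. Under assumption (3), we show that $G$ has the $L$-extension property for some $L$. Lemma \ref{Ext} then gives (1).

Put $r=r(c_1+1+\delta)$, as in Lemma \ref{Side}. The following lemma deals with the vertices to which Lemma \ref{Periph} will not be applied. The point $z$ in it will be a translate of $\ast$.

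\begin{lemma}\label{Detour}
For each $b$ there are a constant $c_2$ and a finite family $\mathcal J$ of connected subsets of $M$ with the following property. Let $s\in S$, let $\epsilon,\epsilon'$ be signs, and put $\alpha=t^{\epsilon\infty}$ and $\alpha'=st^{\epsilon'\infty}$. Suppose $z\in G$ satisfies $(z|\alpha)_\ast\leq c_1$ and $(z|\alpha')_s\leq c_1$, and that $h(z)\leq|z-Q|+b$ for every peripheral coset $Q$ with $h(Q)\leq r$. Then some $J\in\mathcal J$ contains $\alpha$ and $\alpha'$ and satisfies $(z|\eta)_\ast\leq c_2$ for all $\eta\in J$.
\end{lemma}

\begin{proof}
Fix $s,\epsilon,\epsilon'$, and let $\mathcal O$ be the set of such $z$. By compactness, it suffices to find, for each $\xi$ in the closure of $\mathcal O$ in $\bar X$, one set $J$ and one bound that work for all $z\in\mathcal O$ near $\xi$. If $\xi\in G$, take $J=M$ and use (\ref{H2}).

Let $\xi\in M$. By (\ref{H1}) and (\ref{H2}), both $(\xi|\alpha)_\ast$ and $(\xi|\alpha')_\ast$ are at most $c_1+1+\delta$. In particular $\xi\neq\alpha,\alpha'$. Suppose $\xi$ separates $\alpha$ from $\alpha'$. By Theorem \ref{DHthm}, $\xi=p_Q$ for some $Q$. The set $Z_{c_1+1+\delta}(\ast,Q)$ contains $\alpha$ and $\alpha'$, so it lies in no $J(u)$. By Lemma \ref{Side}, $h(Q)\leq r$. Choose $q\in Q$ with $h(q)\leq r$. Then (\ref{Bus}) gives $(z|p_Q)_q\leq(r+b)/2+\delta$ for all $z\in\mathcal O$. This is impossible, since $\mathcal O$ accumulates at $p_Q$.

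So a path $J$ in $M-\{\xi\}$ joins $\alpha$ to $\alpha'$. As $J$ is compact, $(\xi|\eta)_\ast$ is bounded for $\eta\in J$, say by $c'$. If $(z|\xi)_\ast>c'+\delta$, then (\ref{H1}) gives $(z|\eta)_\ast\leq c'+\delta$ for all $\eta\in J$.
\end{proof}

We now fix the remaining constants, in the order in which they depend on one another.

\medskip
\noindent{\bf The constants $c_0$ and $a$.} Choose $c_0$ with $(p_Q|\eta)_{q(u)}\leq c_0$ for every tile $u$ of every $Q$ and every $\eta\in J(u)$. Put $\theta(c)=2c+2r+6\delta$ and $a=\theta(c_0+2\delta)$.

\medskip
\noindent{\bf The constant $\ell$.} For $x\in G$, a coset $Q$ with $|x-Q|\leq r+1$, and a sign $\epsilon$, choose a tile $u(x,\epsilon,Q)$ of $Q$ whose set contains $xt^{\epsilon\infty}$. Do this $G$-equivariantly; there are finitely many orbits of such triples. Hence there is $\ell\geq1$ with the following property. If $|x-Q|\leq r$ and $d(x,x')=1$, then for all signs the bases of $u(x,\epsilon,Q)$ and $u(x',\epsilon',Q)$ are joined by a path in $\Gamma(Q)$ that stays within $d$-distance $\ell$ of $x$.

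\medskip
\noindent{\bf The constant $b$.} For $P\in{\bf P}$ put $A_P=\{q\in P:h(q)\leq a+6\delta\}$. Let $B_P$ be the set that Lemma \ref{Periph} provides for $A_P$ and all $C$ disjoint from $P$. Choose $b$ so that $h\leq b-\ell$ on every $B_P$.

\medskip
\noindent{\bf The constants $c$, $K$ and $T$.} Take $c_2$ and $\mathcal J$ from Lemma \ref{Detour} for this $b$, and put
$$c=\max\{c_0+2\delta,\ c_2+\delta\},\qquad K=\theta(c)+1,\qquad T=K+r.$$

\medskip
\noindent{\bf The constant $N$.} For a tile $u=(q,i)$ put $W(u)=qW(J_i,T)$, and choose a vertex $y(u)$ of $W(u)$ equivariantly. By Lemma \ref{Follow}, $W(u)$ meets $W(u')$ when $u$ and $u'$ are adjacent. By the same lemma, there is $N$ with $h(t^N)>2c_1$ such that:
\begin{itemize}
\item $gt^{\epsilon N}\in W(J,T)$ whenever $J\in\mathcal J$, $g\in S\cup\{1\}$ and $gt^{\epsilon\infty}\in J$;
\item $xt^{\epsilon N}\in W(u(x,\epsilon,Q))$ for all triples $(x,\epsilon,Q)$ as above.
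\end{itemize}

\noindent{\bf The scale $L$.} Choose the following edge paths, equivariantly in (P2) and (P3).
\begin{enumerate}
\item[(P1)] For $J\in\mathcal J$, a path in $W(J,T)$ between each two of its vertices of the form $gt^{\epsilon N}$ with $g\in S\cup\{1\}$.
\item[(P2)] For adjacent tiles $u,u'$, a path in $W(u)\cup W(u')$ from $y(u)$ to $y(u')$.
\item[(P3)] For $u=u(x,\epsilon,Q)$, a path in $W(u)$ from $xt^{\epsilon N}$ to $y(u)$.
\end{enumerate}
Up to translation this is a finite list. Choose $L\geq\max\{L_1,2\ell\}$ so that each of the following has $d$-diameter at most $L$: the set $\{t^k:|k|\leq N\}$; a path (P1) together with $S\cup\{1\}$; a path (P2) together with $q(u)$ and $q(u')$; a path (P3) together with $x$ and $q(u)$.

\medskip
Our modified height function is
$$\Phi(y)=\min\Big(\{h(y)-K\}\cup\{h(Q):|y-Q|\leq r\}\Big)\qquad(y\in G).$$

\begin{lemma}\label{Height}
\begin{enumerate}
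\item Suppose $J\in\mathcal J$, $x\in G$, and $(\ast|\eta)_x\leq c_2$ for all $\eta\in xJ$. Then $\Phi>\Phi(x)$ on $xW(J,T)$.
\item If $u$ is a tile of $Q$ with $h(q(u))>h(Q)+a$, then $\Phi\geq h(q(u))-a$ on $W(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c'\leq c$, let $J\subset M$ be connected, and suppose $(\ast|\eta)_x\leq c'-\delta$ for all $\eta\in xJ$. A vertex $y$ of $xW(J,T)$ satisfies $(y|\eta)_x\geq T>c'$ for some $\eta\in xJ$. Hence $|x-y|\geq T$, and $(\ast|y)_x\leq c'$ by (\ref{H1}). It follows that
$$h(y)-K\geq h(x)+T-2c'-K\geq h(x)-\theta(c').$$
Since $T>2c'+3r+4\delta$, Lemma \ref{Beyond} gives the same lower bound for $h(Q')$ whenever $|y-Q'|\leq r$. Thus $\Phi(y)\geq h(x)-\theta(c')$.

For (1), take $c'=c$ and note that $h(x)-\theta(c)>h(x)-K\geq\Phi(x)$. For (2), put $q=q(u)$. By (\ref{Bus}), $(\ast|p_Q)_q>a/2-\delta>c_0+\delta$. By (\ref{H1}), $(\ast|\eta)_q\leq c_0+\delta$ for $\eta\in J(u)$. Now take $x=q$ and $c'=c_0+2\delta$.
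\end{proof}

\begin{proof}[Proof of Theorem \ref{Crit}]
We verify the $L$-extension property for $G$. It suffices to treat $C=\{x\in G:h(x)\leq n\}$ for $n\geq0$. Take an $L$-system on $G-C$ and a germ $\sigma_\infty$.

For $x\in G$, choose a sign $\epsilon(x)$ satisfying (\ref{Out}) with $z=\ast$, and put $x_k=xt^{\epsilon(x)k}$. Then
$$h(x_k)\geq h(x)+h(t^k)-2c_1.$$
Suppose $h(x)>n+2c_1$, so that no $x_k$ lies in $C$. There is a unique sequence $f_k\in F_{x_k}$ with $f_k\sim f_{k+1}$ for all $k$ and $f_k=\sigma_\infty(x_k)$ for large $k$. Define $\sigma(x)=f_0$. The displayed inequality shows that $\sigma=\sigma_\infty$ outside a finite set.

We have $h(x_N)>h(x)$, and $(\ast|x)_{x_N}=h(t^N)-(\ast|x_N)_x>c_1$. Since $x=x_Nt^{-\epsilon(x)N}$, this forces $\epsilon(x_N)=\epsilon(x)$. Hence $\sigma(x_N)=f_N$, and by (\ref{eqrel}),
\begin{equation}\label{Step}
\sigma(x)\sim\sigma(x_N).
\end{equation}

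Put $n_1=n+2c_1+1$. Call $x\in G$ {\it good} if $h(x)>n_1$ and $\sigma(x)\sim\sigma(x')$ for every neighbor $x'$ of $x$ in $\Gamma$. Otherwise call $x$ {\it bad}. There are finitely many bad vertices. We must confine them to a finite set that depends only on $n$. Let
$$m=\max\big(\{n_1\}\cup\{\Phi(x):x\text{ is bad}\}\big),$$
so that every vertex with $\Phi>m$ is good.

\medskip
\noindent{\bf Claim 1.} {\it Let $A$ be a finite subset of a peripheral coset $Q$ that contains every $q\in Q$ with $h(q)\leq\max\{h(Q),m\}+a$. Let $B$ be a set provided by Lemma \ref{Periph} for $Q$, $C$ and $A$. If $x\in G$ satisfies $|x-Q|\leq r$, $h(x)>n_1$ and $d(x,B)>\ell$, then $x$ is good.}

\medskip
Note that $C\cap Q\subset A$. If $u$ is based outside $A$, then $\Phi>m$ on $W(u)$ by Lemma \ref{Height}(2), so all vertices of $W(u)$ are good. Define $v(u)\in F_{q(u)}$ by $v(u)\sim\sigma(y(u))$. The paths (P2) and (\ref{eqrel}) give condition (i) of Lemma \ref{Periph}. Condition (ii) holds because $\sigma=\sigma_\infty$ outside a finite set. Let $\psi$ be the resulting flat section over $Q-B$.

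Let $x'$ be a neighbor of $x$, and put $u=u(x,\epsilon(x),Q)$ and $u'=u(x',\epsilon(x'),Q)$. By the choice of $\ell$, their bases are joined by a path in $\Gamma(Q)$ within distance $\ell$ of $x$. This path misses $B$, and $B\supset A$. By (\ref{Step}), the paths (P3) and (\ref{eqrel}),
$$\sigma(x)\sim v(u)=\psi(q(u)),\qquad\sigma(x')\sim v(u')=\psi(q(u')).$$
The section $\psi$ is flat along the path, and $L\geq2\ell$. So $\sigma(x)\sim\sigma(x')$, which proves Claim 1.

\medskip
\noindent{\bf Claim 2.} $m=n_1$.

\medskip
Otherwise there is a bad vertex $x$ with $\Phi(x)=m>n_1$. Then $h(x)\geq m+K>n_1$.

\medskip
\noindent{\bf Case 1.} {\it Some $Q$ with $|x-Q|\leq r$ satisfies $h(x)>h(Q)+b$.}
We have $h(Q)\geq\Phi(x)=m>n$, so $Q$ misses $C$. Write $Q=eP$, where $e$ is a point of $Q$ nearest to $\ast$. By Lemma \ref{Proj}, $eA_P$ contains every $q\in Q$ with $h(q)\leq h(Q)+a$. So Claim 1 applies with $A=eA_P$ and $B=eB_P$. On $eB_P$ we have $h\leq h(Q)+b-\ell$, and therefore $d(x,eB_P)>\ell$. Hence $x$ is good, a contradiction.

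\medskip
\noindent{\bf Case 2.} {\it Every $Q$ with $|x-Q|\leq r$ satisfies $h(x)\leq h(Q)+b$.}
Let $x'=xs$ be a neighbor of $x$. Translating by $x^{-1}$, we see that $z=x^{-1}$ satisfies the hypotheses of Lemma \ref{Detour} for $s$, $\epsilon(x)$ and $\epsilon(x')$. Let $J$ be the set it provides. By Lemma \ref{Height}(1), $\Phi>m$ on $xW(J,T)$, so all vertices of this graph are good. It contains the translate by $x$ of a path (P1), running from $x_N$ to $x'_N$. By (\ref{Step}) and (\ref{eqrel}), $\sigma(x)\sim\sigma(x')$. Again $x$ is good, a contradiction. This proves Claim 2.

\medskip
By Claim 2, a bad vertex $x$ either satisfies $h(x)\leq n_1+K$, or satisfies $|x-Q|\leq r$ for one of the finitely many cosets $Q$ with $h(Q)\leq n_1$. For each such $Q$, let $B^Q$ be the set that Lemma \ref{Periph} provides for $C$ and $A=\{q\in Q:h(q)\leq n_1+a\}$. By Claim 1, all bad vertices lie in
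$$D=\{x\in G:h(x)\leq n_1+K\}\ \cup\bigcup_{h(Q)\leq n_1}\{x\in G:d(x,B^Q)\leq\ell\}.$$
This finite set depends on $n$, but not on the system or the germ. The section $\sigma$ is flat over $G-D$ and agrees with $\sigma_\infty$ outside a finite set. So $G$ has the $L$-extension property, and $G$ is semistable by Lemma \ref{Ext}.
\end{proof}

\end{document}
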